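\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
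\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Viscous Gaseous Stars without Symmetry]{On the Local Existence of Viscous Gaseous Stars in a Physical Vacuum without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the physical vacuum free boundary problem for the three-dimensional Navier--Stokes--Poisson equations with pressure $A\rho^\gamma$ and viscosities proportional to $\rho^\delta$. For all $\gamma>1$ and $0\le\delta\le\gamma$, we prove local existence and uniqueness of classical solutions for large $C^{1,\kappa}$ data. No symmetry is assumed, and the bulk viscosity may vanish. If $\delta\le1$ or $\delta=\gamma$, and the data have one more derivative near the boundary, the velocity is $C^2$ up to the moving boundary. Wang, Zhang and Zhu had treated spherically symmetric flows with $\gamma>\frac43$ and $0<\delta<1$. The range of $\delta$ is sharp: our existence theorem is false for every $\delta>\gamma$, and for $\gamma<\delta<2\gamma-1$ unique solvability fails even for smooth data. For $1<\delta<\gamma$, the $C^2$ regularity up to the boundary can be lost instantly.
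\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a viscous polytropic gas that is surrounded by vacuum and moves under its own gravity. Its density $\rho$, its velocity $u$ and the bounded domain $\Omega(t)\subset\RR^3$ that it fills solve the vacuum free boundary problem (\textbf{VFBP}) for the compressible Navier--Stokes--Poisson equations:
\begin{equation}\label{vfbp}
\begin{cases}
\rho_t+\dive(\rho u)=0&\text{in }\Omega(t),\\
(\rho u)_t+\dive(\rho u\otimes u)+\nabla P+\rho\nabla\Psi=\dive\mathbb T&\text{in }\Omega(t),\\
\rho>0&\text{in }\Omega(t),\\
\rho=0,\quad(\mathbb T-P\II)n(t)=0&\text{on }\partial\Omega(t),\\
\mathcal V(\partial\Omega(t))=u\cdot n(t)&\text{on }\partial\Omega(t),\\
(\rho,u)|_{t=0}=(\rho_0,u_0)&\text{in }\Omega:=\Omega(0).
\end{cases}
\end{equation}
Here $n(t)$ is the outer unit normal and $\mathcal V$ is the normal speed of the boundary. The pressure, the potential and the viscous stress are
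\begin{equation}\label{laws}
\begin{gathered}
P=A\rho^\gamma,\qquad \Psi(t,x)=-G\int_{\Omega(t)}\frac{\rho(t,y)}{|x-y|}\dd y,\\
\mathbb T=\rho^\delta\,\bS(\nabla u),\qquad \bS(M):=a_1(M+M^\top)+a_2(\tr M)\II .
\end{gathered}
\end{equation}
The constants are subject only to the physical restrictions
\begin{equation}\label{param}
A>0,\quad G\ge0,\quad\gamma>1,\quad\delta\ge0,\quad a_1>0,\quad 2a_1+3a_2\ge0 .
\end{equation}
If $\delta>0$ and $\nabla u$ is bounded, the stress condition in \eqref{vfbp} follows from $\rho=0$. We are interested in a physical vacuum, that is,
\begin{equation}\label{pv}
-\infty<\partial_n(\rho^{\gamma-1})<0\qquad\text{on }\partial\Omega(t).
\end{equation}
The Lane--Emden stars behave in this way. Under \eqref{pv} both the inertia and the viscosity degenerate at the boundary, in general at different rates.

For inviscid flows, the local theory under \eqref{pv} needs no symmetry. It is due to Coutand--Shkoller \cite{CS} and Jang--Masmoudi \cite{JM}, and to Gu--Lei \cite{GL} in the presence of gravity.

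For constant viscosities, Jang \cite{Jang} constructed local strong solutions for spherically symmetric stars, and Gui--Wang--Wang \cite{GWW} treated a three-dimensional problem without gravity. For degenerate viscosities, Luo--Xin--Zeng \cite{LXZ} proved the radial stability of Lane--Emden stars. Solutions that are classical up to the boundary were obtained by Li--Wang--Xin \cite{LWX1,LWX2} for the Saint-Venant system ($\gamma=2$, $\delta=1$) in one and two dimensions, from data in high-order weighted Sobolev spaces. Global results for one-dimensional or radial flows include \cite{XZZ,CZZ} for $\delta=1$, \cite{HXY} for $\delta=\gamma$, and \cite{Liu} for $\delta>\gamma$. The introduction of \cite{Liu} also records a three-dimensional result with degenerate viscosity (reference [30] there), whose hypotheses we have not been able to compare with ours. Zhang--Zhao--Zhu \cite{ZZZ} studied three-dimensional flows with $\delta>1$ and no symmetry. They assume $\rho_0^{(\gamma-1)/2}\in H^3$, which excludes \eqref{pv}.

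The work closest to ours is that of Wang--Zhang--Zhu \cite{WZZ}. They proved that \eqref{vfbp} has a unique local solution that is classical up to the boundary, provided that the motion is spherically symmetric and
\[
\gamma>\tfrac43,\qquad 0<\delta<1,\qquad 2a_1+3a_2>0 .
\]
We remove the symmetry and the restrictions on $\gamma$ and on the bulk viscosity, we lower the regularity of the data, and we find the exact range of $\delta$ in which the resulting theorem holds. Weighted higher-order energies are replaced by a Schauder estimate, so that the number of derivatives needed does not grow as $\gamma\to1$.

\subsection{Lagrangian Reformulation}
Set
\begin{equation}\label{exponents}
w:=\rho_0^{\gamma-1},\qquad \alpha:=\frac1{\gamma-1},\qquad\beta:=\frac\delta{\gamma-1},\qquad\sigma:=\alpha+1-\beta=\frac{\gamma-\delta}{\gamma-1}.
\end{equation}
Thus $\rho_0=w^\alpha$, $\rho_0^\delta=w^\beta$ and $\rho_0^\gamma=w^{\beta+\sigma}$. The values $\delta=1,\gamma,2\gamma-1$ correspond to $\sigma=1,0,-1$. We assume that, for some $\kappa\in(0,1)$,
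\begin{equation}\label{H}
\begin{gathered}
\Omega\text{ is a bounded domain with boundary $\Gamma$ of class }C^{1,\kappa},\qquad w\in C^{1,\kappa}(\bar\Omega),\\
w>0\ \text{ in }\Omega,\qquad w=0\ \text{ and }\ \nabla w\ne0\ \text{ on }\Gamma .
\end{gathered}
\end{equation}
Let $\eta$ be the flow map of $u$, and put $v=u\circ\eta$, $\cA=(\nabla\eta)^{-1}$ and $J=\det\nabla\eta$. Then $\rho\circ\eta=\rho_0/J$. By the Piola identity, \eqref{vfbp} becomes
\begin{equation}\label{lag}
\begin{cases}
w^\alpha v_t=\dive(w^\beta\Sigma)+w^\alpha g[\eta],\qquad \eta_t=v&\text{in }(0,T]\times\Omega,\\
w^\beta\Sigma n=0&\text{on }(0,T]\times\Gamma,\\
(\eta,v)|_{t=0}=(\id,u_0),
\end{cases}
\end{equation}
where $n=n(0)$ and
\[
\Sigma:=\big(J^{1-\delta}\bS(\nabla v\,\cA)-Aw^\sigma J^{1-\gamma}\II\big)\cA^\top,\qquad
g[\eta](x):=-G\int_\Omega\frac{\eta(x)-\eta(y)}{|\eta(x)-\eta(y)|^3}\rho_0(y)\dd y .
\]

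\subsection{Notations and Conventions}
\begin{itemize}
\item We write $(\nabla v)_{ij}=\partial_jv_i$, and $\dive$ acts on the rows of a matrix. The distance $d(x)$ to $\Gamma$ is comparable to $w(x)$. We set $y=(y',y_3)$ and $x^\perp=(-x_2,x_1,0)$.
\item H\"older spaces are taken over $\bar\Omega$ unless another set is indicated. The space $L^2_a$ has the norm $\|f\|_a=(\int_\Omega w^a|f|^2)^{1/2}$, and $H^1_a=\{f:f,\nabla f\in L^2_a\}$. On subsets of $\{y_3>0\}$ the weight is $y_3^a$.
\item Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\kappa$, $\Omega$, $w$ and the constants in \eqref{param}. In particular, they do not depend on $T\le1$.
\item For $\xi\ne0$, the map $b\mapsto\bS(b\otimes\xi)\xi=a_1|\xi|^2b+(a_1+a_2)(b\cdot\xi)\xi$ is invertible, since $a_1>0$ and $2a_1+a_2>0$. We use this fact without further comment.
\end{itemize}

\subsection{Main Results}

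\begin{Definition}\label{def}
A pair $(\eta,v)$ is a \emph{Lipschitz solution} of \eqref{lag} on $[0,T]$ if:
\begin{enumerate}
\item[(i)] $v\in C([0,T]\times\bar\Omega)$, $\nabla v\in L^\infty$, $v(0)=u_0$ and $\eta=\id+\int_0^tv$;
\item[(ii)] the maps $\eta(t)$ are uniformly bi-Lipschitz, and $J>0$ a.e.;
\item[(iii)] for every Lipschitz vector field $\varphi$ on $\bar\Omega$, in the sense of distributions in $t$,
\begin{equation}\label{weak}
\ddt\int_\Omega w^\alpha v\cdot\varphi=-\int_\Omega w^\beta\Sigma:\nabla\varphi+\int_\Omega w^\alpha g[\eta]\cdot\varphi .
\end{equation}
\end{enumerate}
It is \emph{classical} if, in addition,
\[
v\in C([0,T];C^1(\bar\Omega)),\qquad v_t\in C((0,T]\times\bar\Omega),\qquad \nabla^2\eta,\nabla^2v\in C((0,T]\times\Omega).
\]
It is \emph{classical up to the boundary} if, moreover, $\nabla^2\eta,\nabla^2v\in C((0,T]\times\bar\Omega)$.
\end{Definition}

A classical solution satisfies \eqref{lag} pointwise. For $0\le\delta\le\gamma$, let
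\[
\kappa_*:=\sigma\quad\text{if }1<\delta<\gamma,\qquad\kappa_*:=1\quad\text{if }\delta\le1\text{ or }\delta=\gamma .
\]

\begin{Theorem}\label{thm1}
Let \eqref{param} hold with $0\le\delta\le\gamma$, and let $0<\kappa<\kappa_*$. Assume \eqref{H} and $u_0\in C^{1,\kappa}(\bar\Omega)$. If $\delta<\gamma$, assume also that
\begin{equation}\label{compat}
\bS(\nabla u_0)n=0\qquad\text{on }\Gamma .
\end{equation}
Then \eqref{lag} has a classical solution on some interval $[0,T_*]$, with
\[
v\in L^\infty(0,T_*;C^{1,\kappa}(\bar\Omega)),\qquad v_t\in C((0,T_*];C^1(\bar\Omega)),\qquad|\nabla\eta-\II|\le\tfrac12 .
\]
The time $T_*>0$ depends on $u_0$ only through an upper bound for $\|u_0\|_{C^{1,\kappa}}$. The solution is unique among Lipschitz solutions, and $u_0\mapsto v$ is locally Lipschitz from $C^{1,\kappa}$ to $L^\infty(0,T_*;C^{1,\kappa})$. The condition \eqref{pv} holds on $[0,T_*]$ and, if $\delta<\gamma$,
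\begin{equation}\label{bc}
\bS(\nabla v\,\cA)\cA^\top n=0\qquad\text{on }[0,T_*]\times\Gamma .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm2}
In Theorem \ref{thm1}, let $w$ be of class $C^{2,\kappa}$ in a neighborhood of $\Gamma$ in $\bar\Omega$. Suppose either that $\delta\le1$, or that $\delta=\gamma$ and $u_0$ is also of class $C^{2,\kappa}$ in that neighborhood. Then the solution is classical up to the boundary on $[0,T_*]$.
\end{Theorem}

The next theorem shows that neither range of $\delta$ can be enlarged. A solution is called \emph{axisymmetric} if $\eta(t)$ commutes with the rotations about the $x_3$-axis.

\begin{Theorem}\label{thm3}
Let \eqref{param} hold, and let $T>0$ be arbitrary.
\begin{enumerate}
\item[{\rm(i)}] Let $\delta>\gamma$ and $\kappa\in(0,1)$, and assume \eqref{H}. If \eqref{lag} has a Lipschitz solution with $v\in L^\infty(0,T;C^{1,\kappa})$, then $\nabla w|_\Gamma\in C^{(1+\kappa)/2}(\Gamma)$. In particular, there are densities satisfying \eqref{H} for which no such solution exists, whatever $u_0$ is.
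\end{enumerate}
Now let $\Omega$ be the unit ball, let $w$ be smooth and radial and satisfy \eqref{H}, and let $u_0=c_1w^kx^\perp$, with any $c_1>0$ and any integer $k\ge2$.
\begin{enumerate}
\item[{\rm(ii)}] If $\gamma<\delta<2\gamma-1$, there is no axisymmetric Lipschitz solution on $[0,T]$. Hence existence or uniqueness fails, both for Lipschitz and for classical solutions.
\item[{\rm(iii)}] If $1<\delta<\gamma$, $T\le T_*$ and $\sigma<\kappa'\le1$, then the solution $(\eta,v)$ of Theorem \ref{thm1} does not belong to $L^\infty_{\rm loc}((0,T];C^{1,\kappa'}(\bar\Omega))$. In particular, it is not classical up to the boundary.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The data of \cite[Theorem 1.1]{WZZ} satisfy the hypotheses of Theorems \ref{thm1}--\ref{thm2} with $\kappa=\eps_0$, the small parameter of that paper. Indeed, a radial $w\in H^3$ is $C^{1,1/2}$ in $\bar\Omega$ and $C^{2,1/2}$ near $\Gamma$. The velocity there is $H^3$ in the interior, and its profile satisfies $d^{3/2-\eps_0}u_0'''\in L^2$ near $\Gamma$. Hence $|u_0''|\le Cd^{\eps_0-1}$ near $\Gamma$, and $u_0\in C^{1,\eps_0}$. Condition \eqref{compat} is the limit as $t\to0$ of the boundary condition proved in \cite{WZZ}.

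By uniqueness, radial data give radial solutions. We therefore recover the unique classical solution of \cite{WZZ}, now for all $\gamma>1$, $0\le\delta\le1$ and $2a_1+3a_2\ge0$. We do not reprove the weighted $H^4$ bounds of \cite{WZZ}. Among the new cases are nonradial perturbations of all Lane--Emden stars, including those with $\frac65<\gamma\le\frac43$.
\end{Remark}

\begin{Remark}
For $\delta<\gamma$, condition \eqref{compat} is necessary for a classical solution to exist. To see this, take $\varphi=(1-w/\eps)_+\varphi_0$ in \eqref{weak}, divide by $\eps^\beta$, and let $\eps\to0$. This gives \eqref{bc}, also at $t=0$.
\end{Remark}

\begin{Remark}
Theorem \ref{thm3} does not exclude a theory for smoother data when $\delta\ge2\gamma-1$, or for radial data when $\delta>\gamma$. We do not settle these questions, nor the endpoint $\kappa=\sigma$ for $1<\delta<\gamma$.
\end{Remark}

\begin{Remark}
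The linear estimate is proved by the iteration of Campanato \cite{Cam}, in the compactness form of Caffarelli \cite{Caf}. For equal weights ($\alpha=\beta$), gradient Schauder estimates are due to Audrito--Fioravanti--Vita \cite{AFV} and, for systems, to Dong--Jeon \cite{DJ}. The scalar operator with $\sigma=0$ is familiar from the porous medium equation \cite{DH}. Here we need all $\sigma\ge0$, for a system that is coercive only through Korn's inequality. As in \cite{WZZ}, normal derivatives are recovered by integrating the equation from the boundary. The time regularity uses the parameter trick of Angenent \cite{Ang}. Parts (ii)--(iii) of Theorem \ref{thm3} use finitely many steps of Moser's iteration \cite{Mos}.
\end{Remark}

In \S\ref{s2} we introduce the linearized problem, and in \S\ref{s3} we prove the Schauder estimate for it. Theorems \ref{thm1}--\ref{thm2} are proved in \S\ref{s4}, and Theorem \ref{thm3} in \S\ref{s5}. The appendices contain auxiliary inequalities and the boundary coordinates.

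\section{Linearization and Weak Solutions}\label{s2}

Throughout \S\ref{s2}--\S\ref{s4} we assume \eqref{param}, \eqref{H}, $\sigma\ge0$, $0<\kappa<\kappa_*$ and $0<T\le1$.

\subsection{Linearization}
Let $\cU=\{\eta:\|\eta-\id\|_{C^{1,\kappa}}<\eps_1\}$. We fix $\eps_1$ so small that every $\eta\in\cU$ satisfies $|\nabla\eta-\II|\le\frac12$ and $|\eta(x)-\eta(y)|\ge\frac12|x-y|$. For a bounded vector field $\phi$ on a half-cube $D_r=(-r,r)^2\times(0,r)$, define
\begin{equation}\label{I}
\cI\phi(y):=y_3^\sigma\int_0^1s^\alpha\phi(y',sy_3)\dd s\otimes e_3,\qquad\text{so that}\qquad y_3^\alpha\phi=\dive(y_3^\beta\,\cI\phi).
\end{equation}
Since $y_3^\beta\cI\phi$ vanishes at $y_3=0$, the weak form of this identity has no boundary term.

\begin{Lemma}\label{structure}
There are maps $\cB,\cP,\cQ$ from $\cU$ into tensor-, matrix- and vector-valued $C^\kappa$, bounded together with their first two Fr\'echet derivatives, such that for $\eta(t)\in\cU$ the identity \eqref{weak} is the weak form of
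\begin{equation}\label{quasi}
w^\alpha v_t-\dive\big(w^\beta(\bS(\nabla v)+\cF)\big)=w^\beta\cQ[\eta],\qquad\cF:=\cB[\eta]\nabla v+\cP[\eta].
\end{equation}
Moreover, $\cB[\id]=0$, and $\cP[\eta]=0$ on $\Gamma$ if $\sigma>0$.
\end{Lemma}

\begin{proof}
We first construct bounded linear operators $\cR_0,\cR_1$ on $C^\kappa$ such that, weakly,
\[
w^\alpha\phi=\dive(w^\beta\cR_1\phi)+w^\beta\cR_0\phi,
\]
with $\cR_1\phi|_\Gamma=0$ if $\sigma>0$. We use a partition of unity. For the piece supported away from $\Gamma$, take $\cR_1\phi=0$ and $\cR_0\phi=w^{\alpha-\beta}\phi$. For a piece supported in $\bar D_{r_0/2}$ in a chart of Appendix \ref{appB}, choose a cutoff $\chi(y_3)$ that equals $1$ on $[0,r_0/2]$ and vanishes near $r_0$. With the Jacobian factor $b$ of that chart,
\[
y_3^\alpha b\phi=\dive\big(y_3^\beta\chi\,\cI(b\phi)\big)-y_3^\beta\chi'\,\cI(b\phi)e_3 .
\]
The operator $\cI$ is bounded on $C^\kappa$, because $\sigma=0$ or $\sigma>\kappa$. Returning to the variable $x$ gives $\cR_0$ and $\cR_1$. Now set
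\begin{gather*}
\cB[\eta]M=J^{1-\delta}\bS(M\cA)\cA^\top-\bS(M),\\
\cP[\eta]=-Aw^\sigma J^{1-\gamma}\cA^\top+\cR_1g[\eta],\qquad\cQ[\eta]=\cR_0g[\eta].
\end{gather*}
The bounds follow from Lemma \ref{grav}(i) and the fact that $C^\kappa$ is an algebra.
\end{proof}

We are thus led to the linear problem
\begin{equation}\label{lin}
w^\alpha z_t-\dive\big(w^\beta(\bS(\nabla z)+F)\big)=w^\beta f\quad\text{in }(0,T)\times\Omega,\qquad z(0)=z_0 .
\end{equation}

\subsection{Existence and Uniqueness for the Linearized Problem}
A weak solution of \eqref{lin} is a function $z\in C([0,T];L^2_\alpha)\cap L^2(0,T;H^1_\beta)$ with $z(0)=z_0$ and
\[
\ddt\int_\Omega w^\alpha z\cdot\varphi+\int_\Omega w^\beta(\bS(\nabla z)+F):\nabla\varphi=\int_\Omega w^\beta f\cdot\varphi\qquad\text{for all }\varphi\in H^1_\beta .
\]
It suffices to test with $C^\infty(\bar\Omega)$, which is dense in $H^1_\beta$ \cite{Kuf}. By Lemma \ref{hardy}, $H^1_\beta$ embeds densely in $L^2_\alpha$. By Lemma \ref{korn}, the bilinear form satisfies G\aa rding's inequality. Lions' theorem \cite[Chapter 3]{LM} therefore gives a unique weak solution, and
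\begin{equation}\label{energy}
\sup_{t\le T}\|z\|_\alpha^2+\int_0^T\|z\|_{H^1_\beta}^2\dd t\le C\|z_0\|_\alpha^2+C\int_0^T\big(\|F\|_\beta^2+\|f\|_\beta^2\big)\dd t .
\end{equation}

At the boundary, a length $r$ corresponds to a time $r^{1+\sigma}$. Accordingly, put
\[
\theta:=\frac\kappa{1+\sigma},\qquad p:=\frac{2+\sigma}{1-\kappa}.
\]
Let $Y_T\subset C([0,T]\times\bar\Omega)$ and $X_T\subset C([0,T];C^1(\bar\Omega))$ be the Banach spaces with norms
\[
\|F\|_{Y_T}:=\sup_{t\le T}\|F(t)\|_{C^\kappa}+\sup_{x\in\Gamma}\,[F(\cdot,x)]_{C^\theta([0,T])},\qquad\|z\|_{X_T}:=\|z\|_{L^\infty}+\|\nabla z\|_{Y_T}.
\]
H\"older continuity in time is required only on $\Gamma$. The space $Y_T$ is an algebra, uniformly in $T$.

\begin{Proposition}\label{schauder}
Let $z_0\in C^{1,\kappa}$, $F\in Y_T$ and $f\in L^p(0,T;L^\infty)$. If $\sigma>0$, assume that $(\bS(\nabla z_0)+F(0))n=0$ on $\Gamma$. Then the weak solution of \eqref{lin} satisfies
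\[
\|z\|_{X_T}+\|z\|_{C^\vartheta([0,T];C^1)}\le C\big(\|z_0\|_{C^{1,\kappa}}+\|F\|_{Y_T}+\|f\|_{L^p(0,T;L^\infty)}\big),
\]
where $C$ and $\vartheta\in(0,1)$ do not depend on $T$. If $\sigma>0$, then $(\bS(\nabla z)+F)n=0$ on $[0,T]\times\Gamma$.
\end{Proposition}

\section{Uniform Estimates for the Linearized Problem}\label{s3}

This section contains the proof of Proposition \ref{schauder}.

\subsection{Preliminary}
Let $Q_r=(-r^{1+\sigma},0)\times D_r$. We write $\|f\|_{a,r}$ for the norm of $L^2(Q_r;y_3^a\dd y\dd t)$, and we set
\[
N_r(f):=\|f\|_{\alpha,r}+\|f\|_{\beta,r},\qquad\av f_r:=\|f\|_{\beta,r}/\|1\|_{\beta,r}.
\]
We study solutions $z\in L^2(-1,0;H^1_\beta(D_1))$ of
\begin{equation}\label{loc}
y_3^\alpha\,b(y)z_t-\dive\big(y_3^\beta(\bK(y)\nabla z+F)\big)=y_3^\beta f\qquad\text{in }Q_1 .
\end{equation}
Test functions need not vanish on $\{y_3=0\}$. The \emph{model system} is \eqref{loc} with $b=1$, $\bK=\bS$ and $F=f=0$. A matrix $M$ is \emph{admissible} if $\sigma=0$, or if $\sigma>0$ and $\bS(M)e_3=0$. For admissible $M$, the function
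\[
\ell_M:=My+\beta t\,\bS(M)e_3
\]
solves the model system.

We treat at the same time the \emph{interior case}. By this we mean that $D_r=(-r,r)^3$, that $\alpha=\beta=0$ and $\sigma=\kappa_*=1$, and that every matrix is admissible.

Three elementary facts will be used repeatedly.

\emph{Scaling.} The function $r^{-1}z(r^{1+\sigma}t,ry)$ solves \eqref{loc} with $b,\bK,F,rf$ evaluated at $(r^{1+\sigma}t,ry)$.

\emph{Subtraction.} Let $h$ solve the model system, with $h_t$ bounded. By \eqref{I}, $z-h$ solves \eqref{loc} with $F$ replaced by
\begin{equation}\label{subtract}
F+(\bK-\bS)\nabla h+\cI\big((1-b)h_t\big).
\end{equation}

\emph{Caccioppoli's inequality.} If $|b-1|+|\bK-\bS|$ is uniformly small, then
\begin{equation}\label{cacc}
\|\nabla z\|_{\beta,r}\le C(R-r)^{-1}N_R(z)+C\|F\|_{\beta,R}+C\|f\|_{\beta,R},\qquad\tfrac14\le r<R\le1 .
\end{equation}
To obtain it, test with $\chi^2z$ for a cutoff $\chi$, and apply Lemma \ref{korn} to $\chi z$.

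\subsection{Estimates for the Model System}

\begin{Lemma}\label{model}
Let $h$ solve the model system in $Q_1$, with $\av{\nabla h}_1\le1$. Then $|h_t|+|\nabla h|\le C_0$ in $Q_{1/2}$. Moreover, there is an admissible matrix $M$ with $|M|\le C_0$ and
\[
|\nabla h-M|\le C_0r^{\kappa_*}\quad\text{in }Q_r,\qquad0<r\le\tfrac12 .
\]
The constant $C_0$ does not depend on $h$.
\end{Lemma}

\begin{proof}
Let $\partial^\nu$ denote derivatives in $(t,y_1,y_2)$. The proof has three steps.

\smallskip
\textbf{Step 1. Tangential estimates.} We claim that
\begin{equation}\label{tang}
N_{3/4}(\partial^\nu h)+\|\nabla\partial^\nu h\|_{\beta,3/4}\le C_\nu\qquad\text{for }|\nu|\ge1 .
\end{equation}
After mollifying in $y'$ and, one-sidedly, in $t$, we may assume that every $\partial^\nu h$ is a solution with finite energy in a slightly smaller cylinder.

Let $k=\partial^\nu h$ with $|\nu|=1$. Fix $\frac12\le r<R\le R_0<1$, and put $E=\|\nabla h\|_{\beta,R_0}$. Since $\alpha+2-\beta\ge1$, inequality \eqref{hardy1} with $\ell$ comparable to $\eps^2$ gives, for small $\eps$,
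\[
N_r(k)\le\eps\|\nabla k\|_{\beta,r}+C\eps^{-|\alpha-\beta|}\min\{\|k\|_{\alpha,r},\|k\|_{\beta,r}\}.
\]
If $k$ is a spatial derivative, the minimum is at most $E$. If $k=h_t$, we test the equation of $h$ with $\chi^2k$ and apply \eqref{cacc} to $k$. This gives
\[
\|k\|_{\alpha,r}^2\le C(R-r)^{-1}E\,N_R(k).
\]
In both cases we take $\eps=c(R-r)$ and use \eqref{cacc} and Young's inequality, to find
\[
N_r(k)\le\tfrac12N_R(k)+C(R-r)^{-2|\alpha-\beta|-1}E .
\]
Iterating along radii that increase geometrically to $R_0$, as in \cite[Lemma 6.1]{Giu}, yields $N_r(k)\le C(r,R_0)E$. Then \eqref{cacc} bounds $\nabla k$ on smaller cylinders, and \eqref{tang} follows by induction.

In the interior case the same argument applies to $\partial_3$, and the lemma follows from the Sobolev embedding. From now on we consider the boundary case.

\smallskip
\textbf{Step 2. Boundedness of the derivatives.} We work in $Q_{3/4}$. By \eqref{tang} and the Sobolev embedding in $(t,y')$, we have, uniformly in $(t,y')$,
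\[
\int_0^{3/4}s^\beta|\nabla\partial^\nu h|^2\dd s\le C_\nu\quad(|\nu|\ge0),\qquad\int_0^{3/4}s^\alpha|\partial^\nu h|^2\dd s\le C_\nu\quad(|\nu|\ge1).
\]
In particular, $\partial^\nu h$ is bounded on $\{y_3=\frac34\}$ for $|\nu|\ge1$. The weak formulation gives
\begin{equation}\label{normal}
\bS(\nabla h)e_3=y_3^{-\beta}\int_0^{y_3}\Big(s^\alpha h_t-s^\beta\sum_{i=1,2}\bS(\nabla\partial_ih)e_i\Big)\dd s,
\end{equation}
and the same identity holds for each $\partial^\nu h$. Consider the statement
\begin{equation}\label{boot}
|\nabla\partial^\nu h|\le C_\nu\,y_3^{-q}\qquad\text{for all }\nu .
\end{equation}
It holds for $q=\beta$. Indeed, by the Cauchy--Schwarz inequality, the integral in \eqref{normal} is bounded and $|\partial^\nu h|\le C_\nu y_3^{-\beta/2}$ for $|\nu|\ge1$. We can then solve \eqref{normal} for the normal derivative.

Suppose that \eqref{boot} holds for some $q\in(0,\beta]$, and let $q'=\max\{q-\frac12,0\}$. Integration from $y_3=\frac34$ gives $|\partial^\nu h|\le C_\nu y_3^{-q'}$ for $|\nu|\ge1$. Since $\beta\le\alpha+1$, we have $\alpha-q'\ge-\frac12$. Hence the right-hand side of \eqref{normal}, written for $\partial^\nu h$, is at most
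\[
C_\nu(y_3^{\sigma-q'}+y_3^{1-q})\le C_\nu y_3^{-q'} .
\]
Here we used $\sigma\ge0$. So \eqref{boot} holds for $q'$, and after finitely many steps it holds for $q=0$.

\smallskip
\textbf{Step 3. Expansion at the origin.} By Step 2, the functions $h_t$, $\partial_1h$ and $\partial_2h$ are bounded and Lipschitz in $(t,y)$. Then \eqref{normal} gives
\[
\bS(\nabla h)e_3=\frac{y_3^\sigma}{\alpha+1}\,h_t(0,0)+O(|t|+|y|).
\]
Hence $\nabla h$ has a limit $M$ at the origin, $M$ is admissible, and $|\nabla h-M|\le Cr^{\kappa_*}$ in $Q_r$.
\end{proof}

\subsection{Pointwise Estimates for the Gradient}

\begin{Lemma}\label{onestep}
There are $\tau\in(0,\frac14)$ and $\eps_2>0$ with the following property. Suppose that $z$ solves \eqref{loc}, that $\av{\nabla z}_1\le1$, and that
\[
\|b-1\|_{L^\infty}+\|\bK-\bS\|_{L^\infty}+\av F_1+\av f_1\le\eps_2 .
\]
Then $\av{\nabla z-M}_\tau\le\tau^\kappa$ for some admissible $M$ with $|M|\le C_0$.
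\end{Lemma}

\begin{proof}
Choose $\tau$ with $C_0\tau^{\kappa_*}\le\frac12\tau^\kappa$. Suppose that the conclusion fails for solutions $z_j$ whose data $b_j,\bK_j,F_j,f_j$ satisfy the hypothesis with $\eps_2=1/j$.

For each $\varphi\in C_c^\infty(D_1)$, the equation shows that the derivative of $t\mapsto\int y_3^\alpha b_jz_j\cdot\varphi$ is bounded in $L^2(-1,0)$. After subtracting constant vectors, we may therefore assume that a weighted spatial mean of $z_j$ over a fixed interior ball is bounded in $t$ and $j$. By Poincar\'e's inequality and Lemma \ref{hardy}, $z_j$ is then bounded in $L^2(-1,0;H^1_\beta)$. A subsequence converges weakly to a solution $h$ of the model system, with $\av{\nabla h}_1\le1$.

The functions $\int y_3^\alpha b_jz_j\cdot\varphi$ are bounded in $H^1(-1,0)$, and $b_j\to1$ uniformly. Hence $\int y_3^\alpha(z_j-h)\cdot\varphi\to0$ in $L^2(-1,0)$. By the compactness in Lemma \ref{hardy}, for each $\eps>0$ there are finitely many $\varphi_i\in C_c^\infty(D_1)$ such that
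\[
\|\phi\|_\alpha+\|\phi\|_\beta\le\eps\|\phi\|_{H^1_\beta}+\sum_i\Big|\int y_3^\alpha\phi\cdot\varphi_i\Big|\qquad\text{for all }\phi\in H^1_\beta(D_1).
\]
It follows that $N_1(z_j-h)\to0$. By Lemma \ref{model}, \eqref{subtract} and \eqref{cacc}, applied in $Q_{1/2}$, we obtain $\|\nabla(z_j-h)\|_{\beta,1/4}\to0$. The matrix given by Lemma \ref{model} thus satisfies $\av{\nabla z_j-M}_\tau\le\tau^\kappa$ for large $j$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{pointwise}
Let $z$ solve \eqref{loc}, and suppose that
\[
|b-1|+|\bK-\bS|\le L|y|^\kappa,\qquad\av{\nabla z}_1\le L,\qquad\av F_r+r\av f_r\le Lr^\kappa\quad(0<r\le1).
\]
Then there is an admissible $M$ with $|M|\le C(L)$ and $\av{\nabla z-M}_r\le C(L)r^\kappa$ for $0<r\le1$.
\end{Lemma}

\begin{proof}
By rescaling to a small cylinder and then dividing $(z,F,f)$ by a large constant, we may assume that $L$ is as small as we wish. We construct admissible matrices $M_j$, starting from $M_0=0$, such that
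\[
\av{\nabla z-M_j}_{\tau^j}\le\tau^{j\kappa},\qquad|M_{j+1}-M_j|\le C_0\tau^{j\kappa}.
\]
Suppose that $M_0,\dots,M_j$ have been found, so that $|M_j|\le C_0/(1-\tau^\kappa)$. Let $r=\tau^j$. By \eqref{subtract} and scaling, the function $r^{-1-\kappa}(z-\ell_{M_j})(r^{1+\sigma}t,ry)$ solves an equation of the form \eqref{loc}. For this equation, the sum in Lemma \ref{onestep} is at most $CL(1+|M_j|)\le\eps_2$. That lemma gives a matrix $M$, and we set $M_{j+1}=M_j+r^\kappa M$. The limit of the $M_j$ has the required properties.
\end{proof}

\subsection{Proof of Proposition \ref{schauder}}
Replacing $(z,F)$ by $(z-z_0,F+\bS(\nabla z_0))$, we may assume that $z_0=0$. We normalize the data so that $\|F\|_{Y_T}+\|f\|_{L^p(0,T;L^\infty)}\le1$. Extend $z$, $F$ and $f$ by zero to $t<0$. Then the equation holds on $(-\infty,T)$. If $\sigma>0$, the compatibility condition gives
\begin{equation}\label{Fn}
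|(F(t,x)-F(s,x))n(x)|\le|t-s|^\theta\qquad\text{for }x\in\Gamma\text{ and }s,t\le T .
\end{equation}

\textbf{Step 1. Estimates at the boundary.} Fix $t_0\in[0,T]$ and $x_0\in\Gamma$, and pass to the chart of Appendix \ref{appB} centered at $x_0$. After a translation in time and fixed dilations, we obtain \eqref{loc} with $t_0$ moved to $0$, and
\[
|b-1|+|\bK-\bS|+|F(t,y)-F(t,0)|\le C|y|^\kappa,\qquad r\av f_r\le Cr^{1-(1+\sigma)/p}\le Cr^\kappa .
\]
Also $\av{\nabla z}_1\le C$, by \eqref{energy}. Let $q(t)=F(t,0)e_3$. Tangential derivatives of test functions integrate to zero. So a term $F_0(t)$ of $F$ that does not depend on $y$ may be replaced by $F_0(t)e_3\otimes e_3$.

If $\sigma>0$, choose $\xi\in\RR^3$ with $\bS(\xi\otimes e_3)e_3=-q(0)$. Then $z-\xi y_3$ solves \eqref{loc} with $F$ replaced by
\[
F-F(t,0)+(q(t)-q(0))\otimes e_3+(\bK-\bS)(\xi\otimes e_3).
\]
If $\sigma=0$, then $\beta=\alpha+1$, and $z-\beta\int_0^tq$ solves \eqref{loc} with $F$ replaced by
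\[
F-F(t,0)+\cI\big(\beta(1-b)q\big).
\]
Both expressions are $O(r^\kappa)$ in $Q_r$. For the first we use \eqref{Fn}.

We apply Lemma \ref{pointwise} and return to the original variables. We obtain a matrix $M(t_0,x_0)$, with $|M(t_0,x_0)|\le C$, such that
\begin{equation}\label{campanato}
\int_{t_0-r^{1+\sigma}}^{t_0}\int_{\Omega\cap B_r(x_0)}w^\beta|\nabla z-M(t_0,x_0)|^2\dd x\dd t\le Cr^{4+\sigma+\beta+2\kappa},\qquad0<r\le2\operatorname{diam}\Omega .
\end{equation}
For $r$ bounded below, this is simply \eqref{energy}. Admissibility gives
\begin{equation}\label{Mbc}
\big(\bS(M(t_0,x_0))+F(t_0,x_0)\big)n(x_0)=0\qquad\text{if }\sigma>0 .
\end{equation}
Finally, we compare \eqref{campanato} at two nearby points, with $r=2(|x-x'|+|t-t'|^{1/(1+\sigma)})$. This yields
\begin{equation}\label{Mholder}
|M(t,x)-M(t',x')|\le C(|x-x'|^\kappa+|t-t'|^\theta)\qquad\text{on }[0,T]\times\Gamma .
\end{equation}

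\textbf{Step 2. Estimates in the interior.} Fix $t_0\in[0,T]$ and $x_1\in\Omega$. Let $d=d(x_1)$, and let $x_0\in\Gamma$ be a nearest point. Put $M=M(t_0,x_0)$ and $S(t)=\bS(M)+F(t,x_0)$. Let $e(t)=0$ if $\sigma>0$, and $e(t)=\beta S(t)\nabla w(x_0)$ if $\sigma=0$. Then $\tilde z=z-Mx-\int_{t_0}^te$ solves the equation in \eqref{lin} in $(t_0-d^{1+\sigma},t_0)\times B_{d/2}(x_1)$, with the data
\[
\tilde F=F-F(t,x_0),\qquad\tilde f=f+w^{-1}\big(\beta S(t)\nabla w-e(t)\big).
\]
In this cylinder $|\tilde f|\le|f|+Cd^{\kappa-1}$. This follows from $\nabla w\in C^\kappa$, together with \eqref{Fn} and \eqref{Mbc} when $\sigma>0$. Set
\[
\hat z(t,y)=d^{-1-\kappa}\tilde z(t_0+d^{1+\sigma}t,x_1+dy),\qquad W(y)=w(x_1+dy)/d .
\]
Then
\[
W^\alpha\hat z_t-\dive\big(W^\beta\bS(\nabla\hat z)+\hat F\big)=\hat f\qquad\text{in }(-1,0)\times B_{1/2}.
\]
Here $W$ and $1/W$ are bounded in $C^1$, and
\[
\sup_t\|\hat F(t)\|_{C^\kappa(B_{1/2})}\le C,\qquad\|\hat f\|_{L^p_tL^\infty_y}\le C+Cd^{1-\kappa-(1+\sigma)/p}\le C .
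\]
Moreover $\|\nabla\hat z\|_{L^2}\le C$, by \eqref{campanato} with $r=2d$.

At each point $(0,y_1)$ with $|y_1|\le\frac14$, we subtract $\hat F(t,y_1)$ from $\hat F$, divide by $W(y_1)^\beta$, and rescale time. The interior case of Lemma \ref{pointwise} then applies. It shows that the means of $\nabla z$ over backward parabolic cylinders shrinking to $(t_0,x)$ converge to a matrix $M(t_0,x)$. Comparing overlapping cylinders as before, we get
\begin{equation}\label{Mint}
\begin{aligned}
|M(t_0,x_1)-M(t_0,x_0)|&\le Cd^\kappa,\\
|M(t_0,x)-M(t_0,x_1)|&\le C|x-x_1|^\kappa\qquad\text{for }|x-x_1|\le d/4 .
\end{aligned}
\end{equation}

\textbf{Step 3. Conclusion.} If $|x-x_1|>d(x_1)/4$, we compare the two points through their nearest boundary points. Thus \eqref{Mholder} and \eqref{Mint} give $\|M(t,\cdot)\|_{C^\kappa}\le C$ for every $t$. By Lebesgue's differentiation theorem, $M=\nabla z$ a.e. Since $z\in C([0,T];L^2_\alpha)$ and \eqref{energy} holds, we obtain $\|z(t)\|_{C^{1,\kappa}}\le C$ for every $t$.

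Testing the equation on $(s,t)$ with $\phi=z(t)-z(s)$ gives $\|\phi\|_\alpha^2\le C|t-s|^{1/2}$. As $\phi$ is bounded in $C^{1,\kappa}$, we have
\[
\|\phi\|_{L^\infty}^{5+\alpha}\le C\|\phi\|_\alpha^2,\qquad\|\phi\|_{C^1}\le C\|\phi\|_{L^\infty}^{\kappa/(1+\kappa)}.
\]
This proves the bound in $C^\vartheta([0,T];C^1)$. By continuity, $\nabla z=M$ on $[0,T]\times\Gamma$. The remaining assertions are now \eqref{Mbc} and \eqref{Mholder}.\qed

\section{Local Existence and Uniqueness for the Nonlinear Problem}\label{s4}

\subsection{The Picard Iteration}
Let $K\ge1$ and $2KT<\eps_1$. We call $(\eta,v)$ a \emph{$K$-pair} if
\[
\|v\|_{X_T}\le K,\qquad\|\eta(0)-\id\|_{C^{1,\kappa}}\le KT,\qquad\|\eta(t)-\eta(s)\|_{C^{1,\kappa}}\le K|t-s| .
\]
Then $\eta(t)\in\cU$. Let $Z_T=C^\theta([0,T];C^{1,\kappa})$ and $m=1-\frac1{2p}$. Note that $\theta<m<1$ and $t^{m-1}\in L^p(0,1)$.

\begin{Lemma}\label{diff}
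Let $(\eta,v)$ and $(\tilde\eta,\tilde v)$ be $K$-pairs, and let $(\cF,\cQ)$ and $(\tilde\cF,\tilde\cQ)$ be the corresponding terms in \eqref{quasi}. Put $\zeta=\eta-\tilde\eta$ and $z=v-\tilde v$. For $a\in\{0,m\}$,
\begin{equation}\label{diff1}
\|t^a(\cF-\tilde\cF)\|_{Y_T}+\|t^a(\cQ-\tilde\cQ)\|_{Y_T}\le C(K)\big(\|t^a\zeta\|_{Z_T}+T^{1-\theta}\|t^az\|_{X_T}\big).
\end{equation}
If $\zeta_t=z$, then also
\begin{equation}\label{diff2}
\|t^a\zeta\|_{Z_T}\le C\|\zeta(0)\|_{C^{1,\kappa}}+CT^{1-\theta}\|t^az\|_{X_T}.
\end{equation}
\end{Lemma}

\begin{proof}
For $\mathcal N\in\{\cB,\cP,\cQ\}$, write
\[
t^a(\mathcal N[\eta]-\mathcal N[\tilde\eta])=\Big(\int_0^1D\mathcal N[\tilde\eta+s\zeta]\dd s\Big)(t^a\zeta).
\]
By Lemma \ref{structure}, the operator in parentheses is bounded and Lipschitz in $t$. So the left-hand side is at most $C(K)\|t^a\zeta\|_{Z_T}$ in $C^\theta([0,T];C^\kappa)\subset Y_T$. Since $\cB[\id]=0$, we also have $\|\cB[\eta]\|_{Y_T}\le C(K)T^{1-\theta}$. Now \eqref{diff1} follows from
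\[
\cF-\tilde\cF=\cB[\eta]\nabla z+(\cB[\eta]-\cB[\tilde\eta])\nabla\tilde v+\cP[\eta]-\cP[\tilde\eta].
\]
For \eqref{diff2}, write $t^a\zeta=t^a\zeta(0)+t^a\int_0^ts^{-a}(s^az)\dd s$. The last term vanishes at $t=0$. It is Lipschitz in $t$ with values in $C^{1,\kappa}$, with constant $C\|t^az\|_{X_T}$.
\end{proof}

Let $\mathcal X=\{v\in X_T:v(0)=u_0,\ \|v\|_{X_T}\le K\}$. Given $v\in\mathcal X$, put $\eta=\id+\int_0^tv$, and let $\Lambda v$ solve \eqref{lin} with data $(z_0,F,f)=(u_0,\cF,\cQ[\eta])$. If $\sigma>0$, then $\cF(0)=\cP[\id]$ vanishes on $\Gamma$, so \eqref{compat} is the compatibility condition of Proposition \ref{schauder}. That proposition and Lemma \ref{diff} give
\[
\|\Lambda v\|_{X_T}\le C_1(1+\|u_0\|_{C^{1,\kappa}})+C(K)T^{1-\theta},\qquad
\|\Lambda v-\Lambda\tilde v\|_{X_T}\le C(K)T^{1-\theta}\|v-\tilde v\|_{X_T},
\]
with $C_1\ge1$. For the first bound we compared $(\eta,v)$ with the pair $(\id,0)$.

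Fix $K\ge2C_1(1+\|u_0\|_{C^{1,\kappa}})$. For small $T=T_*$, the map $\Lambda$ is a contraction of $\mathcal X$. We choose $T_*$, depending on $K$, so small that two further properties hold:
\begin{itemize}
\item when Lemma \ref{diff} for $2K$-pairs is inserted into Proposition \ref{schauder}, the terms containing $T^{1-\theta}\|t^az\|_{X_T}$ can be absorbed;
\item the inequality \eqref{garding} remains true, with $c/2$ in place of $c$, for $\bS+\cB[\eta]$.
\end{itemize}
The fixed point is a Lipschitz solution with $v\in X_{T_*}$. The same estimates give the Lipschitz dependence on $u_0$. The last assertion of Proposition \ref{schauder} gives \eqref{bc}. Finally, $\rho^{\gamma-1}\circ\eta=wJ^{1-\gamma}$ is differentiable at each point of $\Gamma$, with gradient $J^{1-\gamma}\nabla w$. This gives \eqref{pv}.

\subsection{Uniqueness}
Let $(\tilde\eta,\tilde v)$ be any Lipschitz solution with the same data, and put $z=v-\tilde v$ and $\zeta=\eta-\tilde\eta$. Here constants may depend on both solutions. The matrices $\nabla\eta$ and $\nabla\tilde\eta$ stay in a compact set of invertible matrices, $\nabla\tilde v$ is bounded, and $\sigma\ge0$. Hence
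\[
\big|\Sigma-\tilde\Sigma-(\bS+\cB[\eta])\nabla z\big|\le C|\nabla\zeta| .
\]
We test the difference of the equations with $z$, and use \eqref{garding} and Lemma \ref{grav}(ii). This gives
\[
\ddt\|z\|_\alpha^2+c\|z\|_{H^1_\beta}^2\le C\|z\|_\alpha^2+C\|\zeta\|_{H^1_\beta}^2\le C\|z\|_\alpha^2+C\int_0^t\|z\|_{H^1_\beta}^2\dd s .
\]
By Gr\"onwall's inequality, $z=0$.

\subsection{Time Regularity and Interior Regularity}
We compare the solution with its images under time dilations and under relabelings of the particles. Write $T=T_*$. From now on constants may depend on $K$.

\begin{Lemma}\label{time}
We have $v_t\in C((0,T];C^1)$ and $\|v_t(t)\|_{C^1}\le Ct^{\vartheta-1}$.
\end{Lemma}

\begin{proof}
For $\frac12<\lambda<1$, the pair $(\tilde\eta,\tilde v)(t)=(\eta,v)(\lambda t)$ is a $K$-pair. The difference $z=v-\tilde v$ solves \eqref{lin} with
\[
z_0=0,\qquad F=\cF-\tilde\cF+(1-\lambda)(\bS(\nabla\tilde v)+\tilde\cF),\qquad f=\cQ-\lambda\tilde\cQ .
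\]
If $\sigma>0$, then $F(0)n=0$ by \eqref{compat}. Moreover $\zeta(0)=0$ and $\zeta_t=z+(1-\lambda)\tilde v$. As in \eqref{diff2}, this gives $\|\zeta\|_{Z_T}\le CT^{1-\theta}\|z\|_{X_T}+C(1-\lambda)$. By Proposition \ref{schauder} and \eqref{diff1},
\[
\|z\|_{X_T}+\|z\|_{C^\vartheta([0,T];C^1)}\le C(1-\lambda).
\]
By the Arzel\`a--Ascoli theorem, $z/(1-\lambda)$ converges in $C([0,T];C^1)$ along a sequence $\lambda\to1$. Its limit in the sense of distributions is $tv_t$. Thus $tv_t$ belongs to $C^\vartheta([0,T];C^1)$ and vanishes at $t=0$.
\end{proof}

\begin{Lemma}\label{relabel}
Let $V\in C^{1,\kappa}$ be a vector field whose flow preserves $\bar\Omega$, with $\dive(\rho_0V)=0$. Write $\partial_V=V\cdot\nabla$. Assume one of the following:
\begin{enumerate}
\item[{\rm(a)}] $V$ has compact support in $\Omega$;
\item[{\rm(b)}] $\sigma\ge1$;
\item[{\rm(c)}] $\sigma=0$ and $\partial_Vu_0\in C^{1,\kappa}$.
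\end{enumerate}
Then $t^m\partial_Vv$ and $\partial_V\eta$ belong to $C([0,T];C^1)$.
\end{Lemma}

\begin{proof}
The flow $\phi_h$ of $V$ satisfies $\|\phi_h-\id\|_{C^{1,\kappa}}\le C_V|h|$ and $(\rho_0\circ\phi_h)\det\nabla\phi_h=\rho_0$. Therefore $(\tilde\eta,\tilde v)=(\eta\circ\phi_h,v\circ\phi_h)$ defines the same Eulerian density and velocity as $(\eta,v)$, and so it satisfies \eqref{weak}. For small $h$ it is a $2K$-pair. We have $\zeta_t=z$ and $\|\zeta(0)\|_{C^{1,\kappa}}+\|z\|_{L^\infty}\le C_V|h|$.

In cases (a) and (b), $|w^{\sigma-1}z|\le C_V|h|$. The function $t^mz\in X_T$ solves \eqref{lin} with
\[
z_0=0,\qquad F=t^m(\cF-\tilde\cF),\qquad f=t^m(\cQ-\tilde\cQ)+mt^{m-1}w^{\sigma-1}z .
\]
Here $F(0)=0$ and $t^{m-1}\in L^p$. Proposition \ref{schauder} and Lemma \ref{diff} give
\[
\|t^mz\|_{X_T}+\|t^mz\|_{C^\vartheta([0,T];C^1)}\le C_V|h| .
\]
In case (c), $z(0)=-\int_0^h(\partial_Vu_0)\circ\phi_s\dd s$ is $O(h)$ in $C^{1,\kappa}$, and no compatibility condition is needed. So the same bound holds without the factor $t^m$.

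Dividing by $h$ and letting $h\to0$, we obtain $t^m\partial_Vv\in C([0,T];C^1)$. Since $m<1$, the function $\partial_V\eta=V+\int_0^t\partial_Vv$ belongs to the same space.
\end{proof}

Given $x_1\in\Omega$ and $i\in\{1,2,3\}$, choose $\psi\in C_c^\infty(\Omega;\RR^3)$ with $\operatorname{curl}\psi=e_i$ near $x_1$. Case (a) applies to $V=\rho_0^{-1}\operatorname{curl}\psi$. Hence $\nabla^2v$ and $\nabla^2\eta$ are continuous in $(0,T]\times\Omega$. Together with Lemma \ref{time}, this shows that the solution is classical. Theorem \ref{thm1} is proved.

\subsection{Proof of Theorem \ref{thm2}}
Now $\sigma\ge1$ or $\sigma=0$, and the charts of Appendix \ref{appB} are of class $C^{2,\kappa}$. We work in one of them. Let $m'=\max\{m,1-\vartheta\}<1$. Call a function \emph{tame} if it is continuous for $t>0$, up to $y_3=0$, and is $O(t^{-m'})$.

\smallskip
\textbf{Step 1. Tangential derivatives.} Let $V_i=\chi(w)\nabla w\times e_i$, where $\chi$ equals $1$ near $0$ and has small support. These fields are of class $C^{1,\kappa}$, divergence free, and orthogonal to $\nabla w$. So Lemma \ref{relabel} applies to them.

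Any field $V$ orthogonal to $\nabla w$ equals $\nabla w\times(V\times\nabla w)/|\nabla w|^2$. Hence, near $\Gamma$, the coordinate fields $\partial_1,\partial_2$ of the chart are combinations of the $V_i$ with $C^1$ coefficients. It follows that $\nabla\partial_iv$ and $\nabla\partial_i\eta$ are tame for $i=1,2$. The same is then true of $\partial_i\hat\Sigma$, where $\hat\Sigma=b\Sigma E^\top$ and $b,E$ are as in Appendix \ref{appB}.

\smallskip
\textbf{Step 2. The normal stress.} The density $\rho$, extended by zero, is continuous in $(t,x)$ and uniformly H\"older in $x$. So $\nabla^2\Psi$ is continuous, and $g[\eta]=-\nabla\Psi\circ\eta$ belongs to $C([0,T];C^1)$. Let
\[
H=\hat\Sigma e_3,\qquad k_1=c_0^{\alpha-\beta}b\,(v_t-g[\eta]),\qquad k_2=\partial_1\hat\Sigma e_1+\partial_2\hat\Sigma e_2 .
\]
By Lemma \ref{time} and Step 1, $k_1$, $\partial_3k_1$ and $k_2$ are tame. Integrating the equation from $y_3=0$, we find
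\[
H=y_3^\sigma\int_0^1s^\alpha k_1(t,y',sy_3)\dd s-y_3^{-\beta}\int_0^{y_3}s^\beta k_2(t,y',s)\dd s .
\]
The factor $y_3^\sigma$ is $C^1$ up to $y_3=0$. The $y_3$-derivative of $y_3^{-\beta}\int_0^{y_3}s^\beta k_2\dd s$ is $k_2-\beta\int_0^1s^\beta k_2(t,y',sy_3)\dd s$. Thus $\partial_3H$ is tame.

\smallskip
\textbf{Step 3. The normal derivative.} By its definition, $H$ is affine in $\partial_3v$, with the invertible linear part
\[
\partial_3v\mapsto bJ^{1-\delta}\bS(\partial_3v\otimes\xi)\xi,\qquad\xi=(\nabla_y\eta)^{-\top}e_3 .
\]
Hence $\Pi=\partial_3\eta$ solves an ordinary differential equation
\[
\Pi_t=\partial_3v=\mathcal G(y,\Pi,\nabla_{y'}\eta,\nabla_{y'}v,H),
\]
where $\mathcal G$ and $\Pi(0)$ are of class $C^1$. The last three arguments of $\mathcal G$ are bounded and continuous. Their $y_3$-derivatives are tame, and so are dominated by an integrable function of $t$. Taking difference quotients in $y_3$ and using Gr\"onwall's inequality, we see that $\partial_3\Pi$ exists and is continuous for $0\le t\le T$. By the chain rule, $\partial_3^2v$ is tame. With Step 1, this proves Theorem \ref{thm2}.\qed

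\section{Sharpness of the Range of Exponents}\label{s5}

In this section we prove Theorem \ref{thm3}. Constants may depend on the solution. Let $\chi_\eps=(1-w/\eps)_+$. By the coarea formula, every $\phi\in C(\bar\Omega)$ satisfies
\begin{equation}\label{coarea}
\lim_{\eps\to0}\frac{\alpha+1}{\eps^{\alpha+1}}\int_\Omega w^\alpha\chi_\eps\phi=\lim_{\eps\to0}\frac1{\eps^{\alpha+2}}\int_{\{w<\eps\}}w^{\alpha+1}\phi=\frac1{\alpha+2}\int_\Gamma\frac\phi{|\nabla w|}\dd S .
\end{equation}

\subsection{Proof of Part (i)}
Take $\varphi=\chi_\eps\varphi_0$ in \eqref{weak}, with $\varphi_0$ smooth. The viscous term is $O(\eps^\beta)$. This is $o(\eps^{\alpha+1})$, because $\delta>\gamma$. By \eqref{coarea},
\[
v(t)-u_0=\int_0^t\big(g[\eta]-A(\alpha+1)J^{1-\gamma}\cA^\top\nabla w\big)\dd s\qquad\text{on }\Gamma .
\]
Now $J^{1-\gamma}\cA^\top-\II=O(s)$ in $C^\kappa$. Also $g[\eta]$ is bounded in $C^{(1+\kappa)/2}$, since the Newtonian field of a bounded, compactly supported density is log-Lipschitz. So for $x,x'\in\Gamma$ with $h=|x-x'|$,
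\[
t|\nabla w(x)-\nabla w(x')|\le C\big(h+t^2h^\kappa+th^{(1+\kappa)/2}\big).
\]
For small $h$, the choice $t=h^{(1-\kappa)/2}$ gives $\nabla w|_\Gamma\in C^{(1+\kappa)/2}$.

For an example, take the unit ball and $w=s+s(x_1^2+s^2)^{\kappa/2}$, where $s=1-|x|^2$. Then \eqref{H} holds. But $\nabla w=-2(1+|x_1|^\kappa)x$ on $\Gamma$, which is not in $C^{(1+\kappa)/2}$.\qed

\subsection{Proof of Parts (ii) and (iii)}
Rotations about the $x_3$-axis preserve the data and map solutions to solutions. So a unique solution is axisymmetric. This gives the last sentence of (ii), and it shows that the solution in (iii) is axisymmetric. Note that \eqref{compat} holds, since $k\ge2$.

Suppose, for contradiction, that $(\eta,v)$ is an axisymmetric Lipschitz solution on $[0,T]$. In case (iii), suppose also that it belongs to $L^\infty_{\rm loc}((0,T];C^{1,\kappa'})$. In both cases $\beta<\alpha+2$. We shall show that the angular velocity must vanish on $\Gamma$, and that this is incompatible with the diffusion of angular momentum.

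\smallskip
\textbf{Step 1. The equation for the angular velocity.} Let
\[
r=|x^\perp|,\qquad R=|\eta^\perp|,\qquad\omega=R^{-2}\,v\cdot\eta^\perp .
\]
Compare the values of $\eta$ and $v$ at $x$ and at its image under the rotation by $\pi$. This gives $cr\le R\le Cr$ and $|v^\perp|\le Cr$. Hence
\[
|\omega|+r|\nabla\omega|\le C,\qquad|\partial_tR^2|\le CR^2,\qquad\omega(0)=c_1w^k .
\]
Let $\psi(x)$ be axisymmetric, with $|\psi|+r|\nabla\psi|$ bounded. Then $\psi\eta^\perp$ is Lipschitz in $(t,x)$, and we may use it as a time-dependent test function in \eqref{weak}. We claim that the result is
\begin{equation}\label{omega}
\ddt\int_\Omega w^\alpha R^2\omega\psi=-\int_\Omega w^\beta R^2\,\cD\nabla\omega\cdot\nabla\psi,\qquad\cD:=a_1J^{1-\delta}\cA\cA^\top .
\end{equation}

Indeed, $v\cdot\partial_t\eta^\perp=0$. Also $g[\eta]\cdot\eta^\perp=0$, since $\Psi$ is axisymmetric. Next, $\Sigma:\nabla\eta^\perp=0$, since $\nabla\eta^\perp\cA$ is antisymmetric. It remains to compute $\eta^\perp\cdot\Sigma\nabla\psi$.

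Put $\xi=\cA^\top\nabla\psi$ and $N=\nabla v\,\cA$. Axisymmetry gives $\cA\eta^\perp=x^\perp$ and $N\eta^\perp=v^\perp$. Thus $\eta^\perp\cdot\xi=0$, so the multiples of $\II$ in the stress do not contribute. Moreover,
\[
N^\top\eta^\perp=\cA^\top\nabla(R^2\omega)+v^\perp,\qquad2v^\perp\cdot\xi=-\omega\,\cA^\top\nabla(R^2)\cdot\xi .
\]
Therefore
\begin{equation}\label{flux}
\eta^\perp\cdot\Sigma\nabla\psi=J^{1-\delta}\eta^\perp\cdot\bS(N)\xi=R^2\,\cD\nabla\omega\cdot\nabla\psi,
\end{equation}
which proves \eqref{omega}. The matrix $\cD$ is bounded and uniformly positive definite.

\smallskip
\textbf{Step 2. The boundary does not rotate.} Take $\psi=\chi_\eps\psi_0$ in \eqref{omega}, with $\psi_0$ smooth and axisymmetric. Integrate over $[s,t]\subset(0,T]$.

In case (ii), the right-hand side is $O(\eps^\beta)$. In case (iii), \eqref{flux} and \eqref{bc} show that $R^2\cD\nabla\omega\cdot\nabla w$ is bounded in $C^{\kappa'}$ and vanishes on $\Gamma$. So the right-hand side is $O(\eps^{\beta+\kappa'})$. In both cases it is $o(\eps^{\alpha+1})$.

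By \eqref{coarea} and continuity at $t=0$, the function $R^2\omega$ is constant in time on $\Gamma$, and hence it vanishes there. Since $R^2\omega$ is Lipschitz in $x$,
\begin{equation}\label{upper}
|\omega|\le Cw\qquad\text{on }[0,T]\times\{r\ge\tfrac12\}.
\end{equation}

\smallskip
\textbf{Step 3. An entropy inequality.} Let $\Phi$ be convex and $C^2$ on a closed interval containing the range of $\omega$. We claim that, for $0\le s<t\le T$,
\begin{equation}\label{entropy}
\int_\Omega w^\alpha R^2\Phi(\omega)\Big|_s^t+\int_s^t\!\!\int_\Omega w^\beta R^2\Phi''(\omega)\,\cD\nabla\omega\cdot\nabla\omega\le C\int_s^t\!\!\int_\Omega w^\alpha R^2|\Phi(\omega)-\omega\Phi'(\omega)| .
\end{equation}
We use a convexity argument in the manner of Alt--Luckhaus \cite{AL}. Let $\Delta_h\phi(t')=\phi(t')-\phi(t'-h)$. The function $(\mu,\ell)\mapsto\mu\Phi(\ell/\mu)$ is convex for $\mu>0$. So at each time $t'$,
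\[
\Delta_h(R^2\Phi(\omega))\le\Phi'(\omega)\,\Delta_h(R^2\omega)+(\Phi(\omega)-\omega\Phi'(\omega))\,\Delta_h(R^2).
\]
Integrate this against $w^\alpha$, and use \eqref{omega} on $(t'-h,t')$ with $\psi=\Phi'(\omega(t'))$. Then divide by $h$, integrate over $t'\in(s+h,t)$, and let $h\to0$. The time averages of the flux converge in $L^2$, and \eqref{entropy} follows.

Taking $\Phi(\omega)=(\max\{-\omega,0\})^3$ and using Gr\"onwall's inequality, we get $\omega\ge0$.

\smallskip
\textbf{Step 4. Negative moments.} For $q>0$, let
\[
I_q(t)=\int_\Omega w^\alpha r^2\omega(t)^{-q}\in(0,\infty].
\]
Suppose that $I_q(s)<\infty$ for some $s<T$. Take $\Phi(\omega)=(\omega+\eps)^{-q}$, for which $|\Phi-\omega\Phi'|\le(1+q)\Phi$. By \eqref{entropy} and Gr\"onwall's inequality, the function $\phi_\eps=(\omega+\eps)^{-q/2}$ satisfies
\[
\int_s^T\!\!\int_\Omega r^2\big(w^\alpha\phi_\eps^2+w^\beta|\nabla\phi_\eps|^2\big)\le C(q)I_q(s).
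\]
Let $\varsigma>1$ be the exponent in Lemma \ref{sob}. By that lemma and monotone convergence, $I_{\varsigma q}(t)<\infty$ for a.e. $t\in(s,T)$.

Now $I_q(0)<\infty$ for $q<(\alpha+1)/k$. After finitely many steps, we find $t<T$ and $q\ge\alpha+1$ with $I_q(t)<\infty$. But \eqref{upper} gives
\[
I_q(t)\ge c\int_{\{r\ge1/2\}}w^{\alpha-q}=\infty .
\]
This contradiction completes the proof of Theorem \ref{thm3}.\qed

\appendix
\section{Some Basic Lemmas}

The first lemma is Hardy's inequality, with two standard consequences.

\begin{Lemma}[\cite{Kuf}]\label{hardy}
For $a>-1$, $\ell>0$ and $\phi\in H^1_{\rm loc}((0,\ell])$,
\begin{equation}\label{hardy1}
\int_0^\ell s^a|\phi|^2\dd s\le C(a)\int_0^\ell s^{a+2}|\phi'|^2\dd s+C(a)\int_{\ell/2}^\ell s^a|\phi|^2\dd s .
\end{equation}
Consequently, if $a>\max\{-1,\beta-2\}$, then on $\Omega$ and on $D_1$ we have $\|\phi\|_a\le C(\|\nabla\phi\|_\beta+\|\phi\|_\alpha)$, and the embedding $H^1_\beta\subset L^2_a$ is compact.
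\end{Lemma}

The consequences follow by applying \eqref{hardy1} in the variable $y_3$ with small $\ell$, and Rellich's theorem away from the boundary. They hold in any dimension.

The second lemma is a weighted Korn inequality.

\begin{Lemma}\label{korn}
If $\varphi\in H^1_\beta(\{y_3>0\};\RR^3)$ has bounded support, then
\[
\int y_3^\beta\,\bS(\nabla\varphi):\nabla\varphi\ge c\int y_3^\beta|\nabla\varphi|^2 .
\]
Moreover, every $\varphi\in H^1_\beta(\Omega;\RR^3)$ satisfies
\begin{equation}\label{garding}
\int_\Omega w^\beta\,\bS(\nabla\varphi):\nabla\varphi\ge c\|\varphi\|_{H^1_\beta}^2-C\|\varphi\|_\alpha^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $D^0\varphi$ be the trace-free symmetric part of $\nabla\varphi$. By \eqref{param}, $\bS(\nabla\varphi):\nabla\varphi\ge2a_1|D^0\varphi|^2$. On a bounded Lipschitz domain in $\RR^3$, the generalized Korn inequality \cite{Dain} states that
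\[
\|\varphi\|_{H^1}\le C(\|D^0\varphi\|_{L^2}+\|\varphi\|_{L^2}).
\]
Apply it on cubes of growing size. By scaling, for $\varphi$ with bounded support,
\[
\int_{\{y_3>s\}}|\nabla\varphi|^2\le C\int_{\{y_3>s\}}|D^0\varphi|^2,
\]
where $C$ does not depend on $s$. If $\beta=0$, take $s=0$. If $\beta>0$, multiply by $\beta s^{\beta-1}$ and integrate over $s>0$. This proves the first inequality.

For \eqref{garding}, use a partition of unity subordinate to interior balls and to charts in which $|\bK-\bS|$ is small. The error is at most $C\|\varphi\|_\beta^2$. By \eqref{hardy1}, this is bounded by $\eps\|\nabla\varphi\|_\beta^2+C(\eps)\|\varphi\|_\alpha^2$.
\end{proof}

The third lemma concerns the gravitational field.

\begin{Lemma}\label{grav}
Let $\sigma\ge0$.
\begin{enumerate}
\item[{\rm(i)}] The map $g:\cU\to C^\kappa$ is smooth, and its derivatives of each order are bounded.
\item[{\rm(ii)}] If $\eta$ and $\tilde\eta$ are bi-Lipschitz on $\bar\Omega$ and $z$ is Lipschitz, then
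\[
\Big|\int_\Omega\rho_0(g[\eta]-g[\tilde\eta])\cdot z\Big|\le C\|\eta-\tilde\eta\|_{H^1_\beta}\|z\|_{H^1_\beta},
\]
where $C$ depends also on the bi-Lipschitz constants.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathcal K(\xi)=-G\xi/|\xi|^3$, and write $[\zeta]=\zeta(x)-\zeta(y)$.

(i) The formal $j$-th derivative of $g$ has the kernel $k(x,y)=D^j\mathcal K([\eta])([\zeta_1],\dots,[\zeta_j])$. If $\|\zeta_i\|_{C^1}\le1$, then $|k|\le C|x-y|^{-2}$, and
\[
|k(x,y)-k(x',y)|\le C|x-x'|\,|x-y|^{-3}\qquad\text{for }|x-y|\ge2|x-x'| .
\]
Hence $\int k(\cdot,y)\rho_0(y)\dd y$ is bounded and log-Lipschitz, uniformly in $\eta$. Taylor's formula on the convex set $\cU$ now gives (i).

(ii) Let $\zeta=\eta-\tilde\eta$. Since $\mathcal K$ is odd, the integral equals
\[
\frac12\iint\big(\mathcal K([\eta])-\mathcal K([\tilde\eta])\big)\cdot[z]\,\rho_0(x)\rho_0(y)\dd x\dd y .
\]
Its modulus is at most $C\,\mathcal E(\zeta)^{1/2}\mathcal E(z)^{1/2}$, where
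\[
\mathcal E(z):=\iint\frac{|[z]|^2}{|x-y|^3}\,\rho_0(x)\rho_0(y)\dd x\dd y .
\]
Where $2|x-y|\ge\max\{d(x),d(y)\}$, both $\rho_0(x)$ and $\rho_0(y)$ are at most $C|x-y|^\alpha$. This region contributes at most $C\|z\|_\alpha^2$ to $\mathcal E(z)$. Where $2|x-y|<d(x)$, the function $w$ is comparable to $w(x)$ on the segment from $x$ to $y$. Writing $[z]$ as an integral over that segment, we bound the contribution by
\[
C\int_\Omega w^{2\alpha}|\nabla z|^2\int_{\{|h|<d(x)\}}\frac{\mathrm dh}{|h|}\dd x\le C\|\nabla z\|_{2\alpha+2}^2\le C\|\nabla z\|_\beta^2 .
\]
The region $2|x-y|<d(y)$ is symmetric. Thus $\mathcal E(z)\le C\|z\|_{H^1_\beta}^2$, which proves (ii).
\end{proof}

The last lemma is the Sobolev inequality used in \S\ref{s5}.

\begin{Lemma}\label{sob}
Let $\Omega$ be the unit ball, let $r=|x^\perp|$, and suppose that $\beta<\alpha+2$. Then there is $\varsigma>1$ such that
\[
\Big(\int_\Omega r^2w^\alpha|\phi|^{2\varsigma}\Big)^{1/\varsigma}\le C\int_\Omega r^2\big(w^\alpha\phi^2+w^\beta|\nabla\phi|^2\big)
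\]
for all axisymmetric $\phi$ with $|\phi|+r|\nabla\phi|$ bounded.
\end{Lemma}

\begin{proof}
As is customary for axisymmetric flows, regard $r$ as the radial variable of $\RR^4$. Then $r^2\dd x$ becomes a multiple of Lebesgue measure on the unit ball of $\RR^5$, and $\phi$ belongs to $H^1$ there. Normalize the right-hand integral to $1$.

Choose $a$ with $\max\{-1,\beta-2\}<a<\min\{\alpha,\beta\}$. By Lemma \ref{hardy}, $\int w^a\phi^2\le C$. Hence $w^{1+\beta/2}\phi$ is bounded in $H^1\subset L^{10/3}$. Put $a'=\frac{10}3(1+\frac\beta2)$. By H\"older's inequality,
\[
\int w^{(1-s)a+sa'}|\phi|^{2+4s/3}\le C\qquad\text{for }0<s<1 .
\]
For small $s$ the exponent of $w$ is at most $\alpha$, and we take $\varsigma=1+2s/3$.
\end{proof}

\section{Coordinate Transformations}\label{appB}

Let $x_0\in\Gamma$. The tensor $\bS$ is isotropic. After a rigid motion of the variables and the same rotation of the unknown, we may therefore assume that $x_0=0$ and $\nabla w(0)=c_0e_3$ with $c_0>0$. Then $n(x_0)=-e_3$. Set
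\[
y=\Theta(x):=(x_1,\,x_2,\,w(x)/c_0).
\]
By \eqref{H}, $\Theta$ is a $C^{1,\kappa}$ diffeomorphism from a neighborhood of $x_0$ in $\bar\Omega$ onto $\bar D_{r_0}$. The radius $r_0$, the norms of $\Theta^{\pm1}$ and the bounds for $c_0^{\pm1}$ can be taken uniform in $x_0$. Let
\[
E=\nabla\Theta\circ\Theta^{-1},\qquad b=(\det E)^{-1},\qquad\bK M=b\,\bS(ME)E^\top .
\]
Then $\nabla_xz=(\nabla_yz)E$ and $\mathrm dx=b\dd y$. So the weak form of \eqref{lin} becomes the weak form of
\[
c_0^{\alpha-\beta}\,y_3^\alpha\,b\,z_t-\dive_y\big(y_3^\beta(\bK\nabla_yz+bFE^\top)\big)=y_3^\beta\,bf .
\]
A dilation of time removes the factor $c_0^{\alpha-\beta}$. Since $E(0)=\II$, we have
\[
|E-\II|+|b-1|+|\bK-\bS|\le C|y|^\kappa .
\]

\end{document}
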